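\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}

\title{A characterization of diameter-Ramsey simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corsten and Frankl proved that a simplex of diameter $D$ and circumradius $\rho>D/\sqrt2$ is not diameter-Ramsey. We prove the converse in every dimension, including the case of equality: a simplex is diameter-Ramsey if and only if $\rho\le D/\sqrt2$. In particular, a triangle is diameter-Ramsey if and only if its largest angle is at most $135^\circ$, and every simplex whose convex hull contains its circumcenter is diameter-Ramsey. More generally, a simplex has Ramsey witnesses of diameter at most $L$ for every number of colors if and only if $L\ge\max\{D,\sqrt2\rho\}$. The proof combines tensor powers of the simplex with a lemma on subsequences of random words. The case of equality requires an additional construction on several scales.
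\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent Euclidean Ramsey theory, which began with the work of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{EGMRSS}, asks which finite configurations have a monochromatic congruent copy in every finite coloring of a space of sufficiently high dimension. Such configurations are called Ramsey. Frankl and R\"odl \cite{FR90} showed that all simplices are Ramsey. Matou\v sek and R\"odl \cite{MR} showed that it suffices to color a sphere whose radius is slightly larger than the circumradius; see \cite{Pal} for a recent analogue for solvable transitive sets.

Put $[n]:=\{1,\dots,n\}$. For finite Euclidean sets $A$ and $R$, the notation $R\to(A)_q$ means that each $q$-coloring of $R$ has a color class containing a congruent copy of $A$. The set $A$ is \emph{diameter-Ramsey} if for each $q$ such a witness $R$ can be found with $\diam(R)=\diam(A)$. A \emph{simplex} is a set of at least two affinely independent points. Its \emph{circumcenter} is the point of its affine hull equidistant from the vertices, and the common distance is its \emph{circumradius}.

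Diameter-Ramsey sets were introduced by Frankl, Pach, Reiher, and R\"odl \cite{FPRR}. They proved that acute triangles, right triangles, and almost regular simplices have this property, and they raised the problem of characterizing the simplices that do. Corsten and Frankl \cite{CF} showed that a spherical set of diameter $D$ and circumradius $\rho>D/\sqrt2$ is not diameter-Ramsey, and they suggested the following answer.

\begin{conjecture}[\cite{CF}]\label{conj}
The diameter-Ramsey simplices are exactly those whose convex hull contains the circumcenter.
\end{conjecture}

Mao \cite{Mao1} gave counterexamples in each dimension $d\ge3$, using a sufficient condition under which a simplex embeds in a product of regular simplices of the same diameter. In \cite{Mao2}, Mao proved that all triangles with largest angle less than $135^\circ$ are diameter-Ramsey, and left the angle $135^\circ$ open. To our knowledge, no characterization was known in any dimension $d\ge 3$, and the sufficiency of the condition in Conjecture~\ref{conj} was also open.

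In this paper we solve the characterization problem. We prove in Theorem~\ref{thm:main} that, for every simplex $A$ of diameter $D$ and circumradius $\rho$,
\[
\boxed{\ A\text{ is diameter-Ramsey}\iff \rho\le D/\sqrt2.\ }
\]
The same theorem determines, for every simplex, the least diameter that suffices for all numbers of colors. It is $\max\{D,\sqrt2\rho\}$.

As in \cite{FPRR,Mao1}, we work with the deficits $D^2-\|p_i-p_j\|^2$ of the vertices of $A$. Their matrix has nonnegative entries, and it is positive definite exactly when $\rho<D/\sqrt2$. The positive results of \cite{FPRR,Mao1,Mao2} represent it as a Gram matrix of vectors with nonnegative coordinates. For five or more vertices such a representation need not exist (see \cite{BS}). In Section~\ref{sec:criterion} we use vector coefficients instead, namely tensor products of the vertices, and show that positive definiteness alone suffices. When $\rho=D/\sqrt2$, the matrix is singular and there is no room to correct approximation errors. In Section~\ref{sec:boundary} we create this room by moving one vertex slightly off the sphere.

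Several ingredients have earlier sources. Ramsey's theorem is applied to weighted subsets in \cite{FR86,MR,Mao2}. Correcting an approximate copy by means of a product goes back to \cite{FR90}. Tensor squares were used to control diameters by Kahn and Kalai \cite{KK}. The entropy argument in Lemma~\ref{lem:words} is in the style of Marton \cite{Marton}.

\section{Basic lemmas}

We scale so that the permitted diameter is $\sqrt2$, and call a nonempty finite Euclidean set \emph{small} if its diameter is at most $\sqrt2$. The \emph{deficit} of two points is
\begin{equation}\label{eq:delta}
\delta(x,y):=1-\tfrac12\|x-y\|^2=\tfrac12(1-\|x\|^2)+\tfrac12(1-\|y\|^2)+\ip xy .
\end{equation}
Thus a set is small if and only if all its deficits are nonnegative. For a tuple $y=(y_1,\dots,y_n)$ of points, not necessarily distinct, put $\Delta(y):=(\delta(y_j,y_k))_{j,k\in[n]}$. This matrix determines $y$ up to congruence.

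If $s_1,\dots,s_m>0$ have sum $1$, then points of $\prod_c\sqrt{s_c}\,Z_c$ satisfy
\begin{equation}\label{eq:add}
\delta\bigl((\sqrt{s_c}\,z_c)_c,(\sqrt{s_c}\,z'_c)_c\bigr)=\sum_{c=1}^m s_c\,\delta(z_c,z_c').
\end{equation}
In particular, such a weighted product of small sets is small.

A matrix is \emph{admissible} if it is symmetric, its entries are nonnegative, and its diagonal entries equal $1$. An admissible matrix $G$ is \emph{Ramsey} if for every $q$ there is a small set in which every $q$-coloring has a monochromatic tuple $y$ with $\Delta(y)=G$.

\begin{lemma}\label{lem:gram}
Let $p=(p_1,\dots,p_n)$ list the vertices of a simplex of circumradius $\rho$, and let $\lambda\in\mathbb R^n$ be the vector of barycentric coordinates of its circumcenter. If $\rho<1$, then $\Delta(p)$ is positive definite. If $\rho=1$, then $\Delta(p)$ is positive semidefinite with kernel $\mathbb R\lambda$.
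\end{lemma}

\begin{proof}
Place the circumcenter at the origin. By \eqref{eq:delta},
\[
x^{\mathsf T}\Delta(p)x=(1-\rho^2)\Bigl(\sum_jx_j\Bigr)^2+\Bigl\|\sum_jx_jp_j\Bigr\|^2 .
\]
By affine independence, $\sum_jx_jp_j=0$ if and only if $x\in\mathbb R\lambda$. Since $\sum_j\lambda_j=1$, both assertions follow.
\end{proof}

The next lemma is a variant of the product constructions in \cite[Section~4]{FPRR} and \cite{Mao1}. We use the facts, proved in \cite[Section~4]{FPRR}, that regular simplices are diameter-Ramsey and that the property is preserved by Cartesian products.

\begin{lemma}\label{lem:dominant}
Let $E$ be an admissible matrix whose off-diagonal entries have sum at most $1/2$ in each row. Then $E$ is Ramsey.
\end{lemma}

\begin{proof}
Let $E$ have order $n$; we may assume $n\ge2$. For each pair $\{j,k\}\subseteq[n]$ in turn, choose a finite union $J_{jk}\subseteq[0,1)$ of half-open intervals, of total length $E_{jk}$, that avoids the sets already chosen for pairs containing $j$ or $k$. This is possible because those sets have total length at most $1-2E_{jk}$.

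The endpoints cut $[0,1)$ into intervals of lengths $s_1,\dots,s_m>0$. For each $c\in[m]$, the pairs $\{j,k\}$ such that $J_{jk}$ contains the $c$th interval form a matching. Choose standard basis vectors $y_1^c,\dots,y_n^c\in\{e_1,\dots,e_n\}$ so that, for $j\ne k$, we have $y_j^c=y_k^c$ exactly when $\{j,k\}$ is in this matching. By \eqref{eq:add}, the points $y_j=(\sqrt{s_c}\,y_j^c)_c$ satisfy $\Delta(y)=E$. They lie in $\prod_c\sqrt{s_c}\,\{e_1,\dots,e_n\}$, which is diameter-Ramsey and has diameter $\sqrt2$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $G$ be admissible of order $n$, and let $0<s<1$. Let $Z$ be a small set and $\mathcal F\subseteq Z^n$ a family that has a monochromatic member in every $q$-coloring of $Z$. Suppose that the block-diagonal matrix with blocks
\[
E_y:=\frac{G-s\Delta(y)}{1-s}\qquad(y\in\mathcal F)
\]
is admissible and Ramsey. Then there is a small set in which every $q$-coloring has a monochromatic tuple $z$ with $\Delta(z)=G$.
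\end{lemma}

\begin{proof}
Let $Z'$ be a small set witnessing the Ramsey property of the block-diagonal matrix for $q^{|Z|}$ colors. Consider a $q$-coloring of the small set $\sqrt s\,Z\times\sqrt{1-s}\,Z'$. Each point of $Z'$ induces a $q$-coloring of $Z$. By the choice of $Z'$, there are tuples $y'$ in $Z'$ with $\Delta(y')=E_y$, one for each $y\in\mathcal F$, all of whose entries induce the same coloring of $Z$. Choose $y\in\mathcal F$ monochromatic in this coloring. The points $z_j=(\sqrt s\,y_j,\sqrt{1-s}\,y_j')$ then have the same color, and $\Delta(z)=G$ by \eqref{eq:add}.
\end{proof}

The last lemma shows that a random word of length slightly more than $N$ usually has a subsequence in any prescribed dense set of words of length $N$. Subsequences need not be consecutive, and logarithms are natural.

\begin{lemma}\label{lem:words}
Let $\Sigma$ be an alphabet of size $\sigma$, and let $B\subseteq\Sigma^N$ satisfy $|B|\ge\sigma^N/Q$. Let $X_1,X_2,\dots$ be independent and identically distributed symbols, possibly taking values outside $\Sigma$, such that $\Pr(X_1=a)\ge\theta/\sigma>0$ for all $a\in\Sigma$. Let $\tau$ be the least $k$ for which $X_1\cdots X_k$ has a subsequence in $B$. Then
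\[
\mathbb E\tau\le\theta^{-1}\Bigl(N+\sigma\sqrt{\tfrac12N\log Q}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $Y=Y_1\cdots Y_N$ be uniformly distributed on $B$. For a proper prefix $b$ of a word in $B$, let $\pi_b$ be the conditional distribution of the next letter of $Y$ given the prefix $b$, and put $\mu_b:=\max_a\pi_b(a)$.

Read $X_1,X_2,\dots$ in order and select a subsequence as follows. Symbols outside $\Sigma$ are rejected. If the word selected so far is $b$ and the current symbol is $a\in\Sigma$, accept it, using independent randomness, with probability
\[
\frac{\theta\,\pi_b(a)}{\sigma\mu_b\Pr(X_1=a)}\le1 .
\]
Each trial results in the acceptance of $a$ with probability $\theta\pi_b(a)/(\sigma\mu_b)$. Hence the next accepted letter has distribution $\pi_b$, and the expected number of trials needed to obtain it is $\sigma\mu_b/\theta$. The first $N$ accepted letters are therefore distributed as $Y$, and
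\[
\mathbb E\tau\le\frac\sigma\theta\sum_{k=0}^{N-1}\mathbb E\,\mu_{Y_1\cdots Y_k}.
\]

Put $d_b:=\log\sigma-H(\pi_b)$, where $H$ denotes entropy. Pinsker's inequality gives $\mu_b\le1/\sigma+\sqrt{d_b/2}$, and the chain rule gives
\[
\sum_{k=0}^{N-1}\mathbb E\,d_{Y_1\cdots Y_k}=N\log\sigma-\log|B|\le\log Q.
\]
The result follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{A positive definite deficit criterion}\label{sec:criterion}

We first find approximate copies in which all zero deficits are exact. Part (ii) below is needed only in Section~\ref{sec:boundary}.

\begin{proposition}\label{prop:approx}
Let $x_1,\dots,x_n$ be unit vectors with $G_{jk}:=\ip{x_j}{x_k}\ge0$ for all $j,k$. Let $0<\eta<1$, and let $Q$ be a positive integer. There is a finite set $U$ of unit vectors with pairwise nonnegative inner products such that every $Q$-coloring of $U$ has a monochromatic tuple $(u_1,\dots,u_n)$ with the following properties.
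\begin{enumerate}
\item[\textup{(i)}] $(1-\eta)G_{jk}\le\ip{u_j}{u_k}\le G_{jk}$ for all $j,k\in[n]$.
\item[\textup{(ii)}] For every $\omega\in\operatorname{span}\{x_1,\dots,x_n\}$ with $\ip\omega{x_j}\le1$ for all $j$, there is a vector $w$ such that
\[
\|w\|^2\le2\|\omega\|^2,\qquad \ip w{u_j}=\ip\omega{x_j}\ \ (j\in[n]),\qquad \ip wu\le1\ \ (u\in U).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The alphabet.} Choose $0<\varepsilon<1$ so that $\theta:=(1-\varepsilon)^2$ satisfies $\theta^{-1}<1+\eta/n$. Let $\Sigma$ be the set of those $a\in[n]^m$ in which every $j\in[n]$ occurs at least $(1-\varepsilon)m/n$ times. By the law of large numbers, we can fix $m$ so that $\sigma:=|\Sigma|\ge(1-\varepsilon)n^m$. For $a\in[n]^m$ put
\[
\xi_a:=x_{a(1)}\otimes\cdots\otimes x_{a(m)}.
\]
These are unit vectors, and $\ip{\xi_a}{\xi_b}=\prod_{\ell}G_{a(\ell)b(\ell)}\in[0,1]$.

A \emph{random column} $(X^1,\dots,X^n)$ is generated as follows. Choose an element of $[n]^m$ and a position $\ell\in[m]$ uniformly and independently, and obtain $X^j$ by overwriting the entry in position $\ell$ with $j$. For every outcome,
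\begin{equation}\label{eq:column}
\ip{\xi_{X^j}}{\xi_{X^k}}=G_{jk}\qquad(j,k\in[n]).
\end{equation}
Moreover, for $a\in\Sigma$ and $j\in[n]$,
\begin{equation}\label{eq:marginal}
\Pr(X^j=a)=\frac{|\{\ell:a(\ell)=j\}|}{m\,n^{m-1}}\ge\frac{1-\varepsilon}{n^m}\ge\frac\theta\sigma .
\end{equation}

\emph{The set $U$.} Choose $N$ so large that
\[
\theta^{-1}\Bigl(N+\sigma\sqrt{\tfrac12N\log Q}\Bigr)\le(1+\eta/n)N,
\]
and put $N':=\lfloor(1+\eta)N\rfloor$. By Ramsey's theorem, there is an integer $P$ such that every coloring of the $N$-subsets of $[P]$ with $Q^{\sigma^N}$ colors has a homogeneous set of size $N'$. For $I=\{i_1<\dots<i_N\}\subseteq[P]$ and a word $b=b_1\cdots b_N\in\Sigma^N$, define
\[
u(I,b):=\frac1{\sqrt N}\sum_{k=1}^Ne_{i_k}\otimes\xi_{b_k},
\]
where $e_1,\dots,e_P$ are orthonormal. Let $U$ be the set of all these vectors. They are unit vectors with pairwise nonnegative inner products.

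\emph{The monochromatic tuple.} Let $\chi$ be a $Q$-coloring of $U$. Color each $I$ by the function $b\mapsto\chi(u(I,b))$, and take a homogeneous set $J\subseteq[P]$ of size $N'$. For $I\subseteq J$, the color of $u(I,b)$ depends only on $b$. Hence there is a set $B\subseteq\Sigma^N$ with $|B|\ge\sigma^N/Q$ such that all $u(I,b)$ with $I\subseteq J$ and $b\in B$ have the same color.

Generate a sequence of independent random columns. Let $\tau_j$ be the number of columns needed until the word formed by their $j$th entries has a subsequence in $B$. By \eqref{eq:marginal} and Lemma~\ref{lem:words},
\[
\mathbb E\sum_{j=1}^n(\tau_j-N)\le\eta N.
\]
Each summand is nonnegative, so there is an outcome in which $\tau_j\le N'$ for all $j$. Fix it, and index its first $N'$ columns by the elements of $J$ in increasing order. Write $(X_i^1,\dots,X_i^n)$ for column $i\in J$, and $\ell_i$ for its overwritten position. For each $j$ there is an $N$-set $I_j\subseteq J$ with $(X_i^j)_{i\in I_j}\in B$. The vectors
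\[
u_j:=\frac1{\sqrt N}\sum_{i\in I_j}e_i\otimes\xi_{X_i^j}\qquad(j\in[n])
\]
belong to $U$ and have the same color. By \eqref{eq:column}, $\ip{u_j}{u_k}=G_{jk}|I_j\cap I_k|/N$. Since $|I_j\cap I_k|\ge2N-N'\ge(1-\eta)N$, this proves (i).

For (ii), let $\omega_i$ be obtained from $\xi_{X_i^1}$ by replacing its tensor factor in position $\ell_i$ with $\omega$. Then $\|\omega_i\|=\|\omega\|$ and $\ip{\omega_i}{\xi_{X_i^j}}=\ip\omega{x_j}$. For any $a\in[n]^m$, the number $\ip{\omega_i}{\xi_a}$ is the product of $\ip\omega{x_{a(\ell_i)}}$ and a number in $[0,1]$, so it is at most $1$. Put
\[
w:=\frac1{\sqrt N}\sum_{i\in J}e_i\otimes\omega_i .
\]
Then $\|w\|^2=(N'/N)\|\omega\|^2\le2\|\omega\|^2$ and $\ip w{u_j}=\ip\omega{x_j}$. Finally, $\ip w{u(I,b)}$ is a sum of $|I\cap J|\le N$ terms, each at most $1/N$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Every positive definite admissible matrix is Ramsey.
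\end{theorem}

\begin{proof}
Let $G$ be such a matrix, of order $n$, and fix $q$. Write $I_n$ for the identity matrix, and choose $0<s<1$ so close to $1$ that
\[
G':=\frac{G-(1-s)I_n}{s}
\]
is positive definite. Then $G'$ is the Gram matrix of unit vectors with nonnegative inner products. Apply Proposition~\ref{prop:approx} to these vectors with $Q=q$ and $\eta=(1-s)/(2n)$. The resulting set $U$ is small. Let $\mathcal F$ be the family of tuples in $U$ satisfying (i).

For $u\in\mathcal F$ and $j\ne k$ we have $sG'_{jk}=G_{jk}\le1$, and hence
\[
0\le G_{jk}-s\ip{u_j}{u_k}\le\eta .
\]
Thus $(G-s\Delta(u))/(1-s)$ is admissible, with off-diagonal entries at most $1/(2n)$. The block-diagonal matrix formed from these matrices is Ramsey by Lemma~\ref{lem:dominant}. Lemma~\ref{lem:complete} now gives the required witness for $q$ colors.
\end{proof}

\section{The boundary case and the characterization}\label{sec:boundary}

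Until the end of the proof of Proposition~\ref{prop:boundary}, fix a simplex $\{p_1,\dots,p_n\}$ with diameter at most $\sqrt2$, circumradius $1$, and circumcenter at the origin. Its deficit matrix $G=(\ip{p_j}{p_k})$ is admissible. By Lemma~\ref{lem:gram}, it is positive semidefinite with kernel $\mathbb R\lambda$, where $\sum_j\lambda_j=1$.

Call a tuple $y=(y_1,\dots,y_n)$ \emph{compatible} if $\delta(y_j,y_k)=0$ whenever $G_{jk}=0$. Define
\begin{equation}\label{eq:phi}
\Phi(y):=\lambda^{\mathsf T}\Delta(y)\lambda=\sum_j\lambda_j(1-\|y_j\|^2)+\Bigl\|\sum_j\lambda_jy_j\Bigr\|^2,
\end{equation}
where the equality follows from \eqref{eq:delta}. Our aim is to force a monochromatic compatible tuple with $\Phi(y)<0$. Subtracting a small multiple of $\Delta(y)$ from $G$ will then leave a positive definite matrix.

Some coordinate of $\lambda$ is negative, since otherwise $0=\lambda^{\mathsf T}G\lambda\ge\|\lambda\|^2>0$. Relabel so that $\lambda_1<0$. Since $\lambda_1+\sum_{j\ge2}G_{1j}\lambda_j=0$, we may also assume that
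\[
G_{12}>0,\qquad \lambda_2>0 .
\]
The vector $(1,1-1/\lambda_2,1,\dots,1)$ is orthogonal to $\lambda$, so it lies in the range of $G$. Hence we can fix $\omega\in\operatorname{span}\{p_1,\dots,p_n\}$ with
\begin{equation}\label{eq:omega}
\ip\omega{p_2}<1,\qquad\ip\omega{p_j}=1\quad(j\ne2).
\end{equation}

The next lemma achieves $\Phi<0$ when the first vertex is allowed a different color. It is essential that $\gamma$ does not depend on $\eta$.

\begin{lemma}\label{lem:gain}
For every positive integer $Q$ there is $\gamma>0$ such that, for every $\eta>0$, some small set $Z$ has the following property. Every $Q$-coloring of $Z$ has monochromatic tuples $y=(y_1,\dots,y_n)$ and $v=(v_1,\dots,v_n)$, possibly of different colors, such that
\begin{enumerate}
\item[\textup{(a)}] $y$ is compatible and $\Phi(y)\le\eta$;
\item[\textup{(b)}] $\Delta(v)=I_n$, so that $v$ is compatible and $\Phi(v)=\|\lambda\|^2$;
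\item[\textup{(c)}] $(v_1,y_2,\dots,y_n)$ is compatible and $\Phi(v_1,y_2,\dots,y_n)\le-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M:=Qn$ and $C:=2M\|\omega\|^2$. Choose $t>0$ so small that
\begin{equation}\label{eq:t}
t\le\frac1{4M},\qquad \alpha:=1-4MCt^2>0,\qquad(2+16\lambda_1^2MC)\,t\le|\lambda_1|,
\end{equation}
and set $\gamma:=|\lambda_1|t$.

Given $\eta$, apply Proposition~\ref{prop:approx} to $p_1,\dots,p_n$, with $Q^M$ colors and with an error parameter $\eta'\in(0,1)$ such that $\eta'\|\lambda\|_1^2\le\min\{\eta,t^2\}$. Let $U$ be the resulting set, and let $\mathcal T$ be the family of tuples in $U$ satisfying (i) and (ii). For $T=(u_1,\dots,u_n)\in\mathcal T$, put $u_T:=u_1$, and fix a vector $w_T$ given by (ii) for the vector $\omega$ in \eqref{eq:omega}. In particular, $\ip{w_T}{u_T}=1$.

\emph{The set $Z$.} Let $e_1,\dots,e_M$ be orthonormal, and put
\[
W_T:=w_T\otimes(e_1+\dots+e_M),\qquad\text{so that}\qquad\|W_T\|^2\le C.
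\]
By \eqref{eq:t},
\[
\frac{1-\alpha^2}{M}-2t(1-\alpha)-t^2\|W_T\|^2\ge\frac{1-\alpha}{2M}-Ct^2=Ct^2 .
\]
Let $\beta_T\ge t\sqrt C$ be the square root of the left-hand side.

Enlarge the space by mutually orthogonal subspaces, one for each $T\in\mathcal T$, and by a further unit vector $g$ orthogonal to everything else. In the subspace belonging to $T$, take a regular simplex $f_{T,1},\dots,f_{T,M}$ centered at the origin, with squared side length $2(1-\alpha^2)$. Then $\|f_{T,r}\|^2=(1-\alpha^2)(1-1/M)$. Define
\[
v_{T,r}:=\alpha\,u_T\otimes e_r-tW_T+f_{T,r}+\beta_Tg
\]
and
\[
Z:=\{u\otimes e_r:u\in U,\ r\in[M]\}\cup\{v_{T,r}:T\in\mathcal T,\ r\in[M]\}.
\]
The choice of $\beta_T$ gives
\begin{equation}\label{eq:norm}
\|v_{T,r}\|^2=\alpha^2-2\alpha t+t^2\|W_T\|^2+(1-\alpha^2)\Bigl(1-\frac1M\Bigr)+\beta_T^2=1-2t .
\end{equation}

We check that $Z$ is small. The points $u\otimes e_r$ are unit vectors with nonnegative inner products. By \eqref{eq:delta} and \eqref{eq:norm},
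\begin{equation}\label{eq:cross}
\delta(v_{T,r},u\otimes e_{r'})=\alpha\ip{u_T}u\ip{e_r}{e_{r'}}+t\bigl(1-\ip{w_T}u\bigr)\ge0 .
\end{equation}
For $r\ne r'$,
\begin{equation}\label{eq:regular}
\|v_{T,r}-v_{T,r'}\|^2=2\alpha^2+2(1-\alpha^2)=2 .
\end{equation}
For $T\ne T'$ and arbitrary $r,r'$,
\begin{align*}
\delta(v_{T,r},v_{T',r'})
&\ge2t-\alpha t\bigl(\ip{w_T}{u_{T'}}+\ip{w_{T'}}{u_T}\bigr)+t^2\ip{W_T}{W_{T'}}+\beta_T\beta_{T'}\\
&\ge2t-2\alpha t-Ct^2+Ct^2\ge0 .
\end{align*}

\emph{The two tuples.} Let $\chi$ be a $Q$-coloring of $Z$. Color $u\in U$ by $(\chi(u\otimes e_r))_{r\in[M]}$, and take a monochromatic $T=(u_1,\dots,u_n)\in\mathcal T$. Among the $Qn$ points $v_{T,r}$ there are $n$ of the same color; call them $v_1,\dots,v_n$. They satisfy (b) by \eqref{eq:regular}. Let $r$ be the index with $v_1=v_{T,r}$, and put $y_j:=u_j\otimes e_r$. The tuple $y$ is monochromatic. By (i) it is compatible, and
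\[
\Bigl\|\sum_j\lambda_jy_j\Bigr\|^2=\Phi(y)\le\lambda^{\mathsf T}G\lambda+\eta'\|\lambda\|_1^2\le\min\{\eta,t^2\}.
\]
This proves (a).

If $G_{1j}=0$, then $j\ne2$, so $\ip{w_T}{u_j}=1$; also $\ip{u_1}{u_j}=0$ by (i). Hence \eqref{eq:cross} gives $\delta(v_1,y_j)=0$, and $(v_1,y_2,\dots,y_n)$ is compatible. The same formula gives $\delta(v_1,y_1)=\alpha$, that is, $\|v_1-y_1\|^2=8MCt^2$. By \eqref{eq:phi}, \eqref{eq:norm}, and \eqref{eq:t},
\begin{align*}
\Phi(v_1,y_2,\dots,y_n)&=2t\lambda_1+\Bigl\|\sum_j\lambda_jy_j+\lambda_1(v_1-y_1)\Bigr\|^2\\
&\le-2|\lambda_1|t+2t^2+16\lambda_1^2MCt^2\le-\gamma .\qedhere
\end{align*}
\end{proof}

We now use $q$ of these sets, on increasing scales, to make the two colors agree.

\begin{proposition}\label{prop:negative}
For every $q$ there is a small set in which every $q$-coloring has a monochromatic compatible tuple $z$ with $\Phi(z)<0$.
\end{proposition}

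\begin{proof}
We construct small sets $Z_1,\dots,Z_q$ and positive numbers $s_1,\dots,s_q$ recursively. At step $c$, put
\[
Q_c:=q^{\,2^q|Z_1|\cdots|Z_{c-1}|},
\]
where the empty product is $1$, and let $\gamma_c$ be given by Lemma~\ref{lem:gain} for $Q_c$. Set
\[
s_c:=\frac{2+\|\lambda\|^2(s_1+\dots+s_{c-1})}{\gamma_c},\qquad\eta_c:=\frac1{qs_c},
\]
and let $Z_c$ be given by that lemma for $Q_c$ and $\eta_c$. With $S:=s_1+\dots+s_q$, the set $\prod_c\sqrt{s_c/S}\,Z_c$ is small. We label its points by the elements of $Z_1\times\dots\times Z_q$.

Let $\chi$ be a $q$-coloring of this set. For $c=q,q-1,\dots,1$, choose tuples $y^c,v^c$ in $Z_c$ as follows. Color $x\in Z_c$ by the list of all values
\[
\chi(x_1,\dots,x_{c-1},x,x_{c+1},\dots,x_q),
\]
where $x_k\in Z_k$ for $k<c$ and $x_k\in\{y_1^k,v_1^k\}$ for $k>c$. This uses at most $Q_c$ colors, and we let $y^c,v^c$ be the tuples supplied by Lemma~\ref{lem:gain}. Write $Y_c$ and $V_c$ for their sets of entries.

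Each of the $q+1$ sets
\[
L_b:=V_1\times\dots\times V_b\times Y_{b+1}\times\dots\times Y_q\qquad(0\le b\le q)
\]
is monochromatic. Indeed, given a point of $L_b$, we may replace its coordinates, in the order $q,q-1,\dots,1$, by the first entries of the respective tuples without changing its color. Thus $L_a$ and $L_b$ have the same color for some $a<b$. Put
\begin{align*}
z_1&:=(v_1^1,\dots,v_1^b,y_1^{b+1},\dots,y_1^q)\in L_b,\\
z_j&:=(v_j^1,\dots,v_j^a,y_j^{a+1},\dots,y_j^q)\in L_a\qquad(2\le j\le n).
\end{align*}
The projection of $z=(z_1,\dots,z_n)$ to $Z_c$ is $v^c$ if $c\le a$, is $(v_1^c,y_2^c,\dots,y_n^c)$ if $a<c\le b$, and is $y^c$ if $c>b$. All these tuples are compatible. By \eqref{eq:add}, so is $z$, and
\[
S\,\Phi(z)\le\|\lambda\|^2\sum_{c<b}s_c-\gamma_bs_b+\sum_{c>b}\eta_cs_c\le-2+1<0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:boundary}
The matrix $G$ is Ramsey.
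\end{proposition}

\begin{proof}
Fix $q$. Let $Z$ be the set from Proposition~\ref{prop:negative}, and let $\mathcal F$ be the finite family of compatible tuples $z\in Z^n$ with $\Phi(z)<0$.

For $z\in\mathcal F$, the matrix $G-s\Delta(z)$ is positive definite for all sufficiently small $s>0$. To see this, consider unit vectors $x$. On an open neighborhood of $\pm\lambda/\|\lambda\|$ we have $x^{\mathsf T}\Delta(z)x<0\le x^{\mathsf T}Gx$. On the compact complement of this neighborhood, $x^{\mathsf T}Gx$ is bounded below by a positive constant. The entries of $G-s\Delta(z)$ are also nonnegative for small $s$, because $\Delta(z)$ vanishes wherever $G$ does.

Choose one $s\in(0,1)$ that works for all $z\in\mathcal F$. The block-diagonal matrix with blocks $(G-s\Delta(z))/(1-s)$ is then admissible and positive definite, so it is Ramsey by Theorem~\ref{thm:criterion}. Apply Lemma~\ref{lem:complete}.
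\end{proof}

We can now prove the main result. The necessity of its condition is due to Corsten and Frankl \cite{CF}, and we include a short version of their argument. It uses Jung's theorem \cite{Jung}, by which a finite set of diameter at most $L>0$ lies in a ball of radius less than $L/\sqrt2$.

\begin{theorem}\label{thm:main}
Let $A$ be a simplex with diameter $D$ and circumradius $\rho$, and let $L>0$. The following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] For every $q$ there is a finite set $R$ with $\diam(R)\le L$ and $R\to(A)_q$.
\item[\textup{(2)}] $L\ge\max\{D,\sqrt2\rho\}$.
\end{enumerate}
In particular, $A$ is diameter-Ramsey if and only if $\rho\le D/\sqrt2$.
\end{theorem}

\begin{proof}
Scale so that $L=\sqrt2$. If (2) holds, then the deficit matrix of $A$ is admissible and $\rho\le1$. This matrix is Ramsey by Lemma~\ref{lem:gram} and Theorem~\ref{thm:criterion} if $\rho<1$, and by Proposition~\ref{prop:boundary} if $\rho=1$. This is (1).

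Conversely, (1) clearly implies $L\ge D$. Suppose that $\rho>1$. Let $\lambda$ be the vector of barycentric coordinates of the circumcenter, and put $\varepsilon:=(\rho^2-1)/\|\lambda\|_1$. Translate a given small set $R$ into the unit ball, and color $x\in R$ by $\lfloor\|x\|^2/\varepsilon\rfloor$. This uses at most $1+1/\varepsilon$ colors, independently of $R$. A monochromatic copy $y_1,\dots,y_n$ of $A$ would satisfy
\[
\rho^2\le\rho^2+\Bigl\|\sum_j\lambda_jy_j\Bigr\|^2=\sum_j\lambda_j\|y_j\|^2<\|y_1\|^2+\varepsilon\|\lambda\|_1\le\rho^2,
\]
which is impossible. So (1) fails. The last assertion is the case $L=D$, since every witness has diameter at least $D$.
\end{proof}

\begin{corollary}
A triangle is diameter-Ramsey if and only if its largest angle is at most $135^\circ$.
\end{corollary}

\begin{proof}
If $\varphi\ge60^\circ$ is the largest angle, then $\rho=D/(2\sin\varphi)$.
\end{proof}

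One direction of Conjecture~\ref{conj} turns out to be true.

\begin{corollary}
If the circumcenter of a simplex lies in its convex hull, then the simplex is diameter-Ramsey.
\end{corollary}

\begin{proof}
The barycentric coordinates $\lambda_j$ of the circumcenter are nonnegative, so $2\rho^2=\sum_{j,k}\lambda_j\lambda_k\|p_j-p_k\|^2\le D^2$.
\end{proof}

Following \cite{FPRR}, put $d_A(q):=\inf\{\diam(R):R\to(A)_q\}$, and call $A$ \emph{almost diameter-Ramsey} if $d_A(q)=\diam(A)$ for all $q$. It was asked there whether every such set is diameter-Ramsey. For simplices the answer is yes.

\begin{corollary}
Every simplex $A$ satisfies $\lim_{q\to\infty}d_A(q)=\max\{D,\sqrt2\rho\}$. Consequently, every almost diameter-Ramsey simplex is diameter-Ramsey.
\end{corollary}

\begin{proof}
The function $d_A$ is nondecreasing, so both statements follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{example}[A corner of a cube]
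For $d\ge2$, the simplex $\{0,e_1,\dots,e_d\}$ has $D=\sqrt2$ and $\rho=\sqrt d/2$. It was shown in \cite[Theorem~5]{FPRR} that it is not diameter-Ramsey for $d=6$. By Theorem~\ref{thm:main}, it is diameter-Ramsey exactly when $d\le4$. The case $d=4$ is on the boundary $\rho=D/\sqrt2$.
\end{example}

\section{Final remarks}

Theorem~\ref{thm:main} settles the problem for simplices in all dimensions. Its characterization does not extend to all Ramsey sets, as the following coloring shows. The coloring is of the Rado type used by Graham \cite{Graham} on spheres.

\begin{proposition}
Let $A$ consist of five consecutive vertices of a regular $16$-gon. Then $A$ is Ramsey and has circumradius $\diam(A)/\sqrt2$, but it is not diameter-Ramsey.
\end{proposition}

\begin{proof}
Regular polygons, and hence their subsets, are Ramsey by a theorem of K\v r\'i\v z \cite{Kriz}. Place $A$ on the unit circle centered at the origin. It spans a quarter of the circle, so $\diam(A)=\sqrt2$.

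Consider the compact family of affine functions $h$ on the plane with $h\ge0$ on $A$, $\max_Ah=1$, and $h(0)\le0$. Such a function is nonconstant, so it takes at least three values on $A$. By compactness, there is $\varepsilon\in(0,1/2)$ such that each of these functions takes a value in $[\varepsilon,1-\varepsilon]$ on $A$. Put $\kappa:=1/(1-\varepsilon)$, and fix an integer $q>1+\log_\kappa(1/\varepsilon)$.

Translate a given small set $R$ into the open unit ball, and color $x\in R$ by $\lfloor\log_\kappa(1-\|x\|^2)\rfloor$ modulo $q$. Let $\psi$ be an isometric embedding of the plane with $\psi(A)\subseteq R$. The function $a\mapsto\|a\|^2-\|\psi(a)\|^2$ is affine, is nonpositive at the origin, and equals $1-\|\psi(a)\|^2>0$ on $A$. Hence two of its values on $A$ have ratio in $[\kappa,1/\varepsilon]$. The integer parts of their logarithms to the base $\kappa$ differ by at least $1$ and by less than $q$, so $\psi(A)$ is not monochromatic.
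\end{proof}

We do not know whether every affinely dependent Ramsey set with $\rho<D/\sqrt2$ is diameter-Ramsey.

\begin{thebibliography}{99}

\bibitem{BS} A. Berman, N. Shaked-Monderer, Completely Positive Matrices, World Scientific, 2003.

\bibitem{CF} J. Corsten, N. Frankl, A note on diameter-Ramsey sets, European J. Combin. 71 (2018) 51--54.

\bibitem{EGMRSS} P. Erd\H{o}s, R.L. Graham, P. Montgomery, B.L. Rothschild, J. Spencer, E.G. Straus, Euclidean Ramsey theorems. I, J. Combin. Theory Ser. A 14 (1973) 341--363.

\bibitem{FPRR} P. Frankl, J. Pach, C. Reiher, V. R\"odl, Borsuk and Ramsey type questions in Euclidean space, in: Connections in Discrete Mathematics, Cambridge University Press, 2018; arXiv:1702.03707.

\bibitem{FR86} P. Frankl, V. R\"odl, All triangles are Ramsey, Trans. Amer. Math. Soc. 297 (1986) 777--779.

\bibitem{FR90} P. Frankl, V. R\"odl, A partition property of simplices in Euclidean space, J. Amer. Math. Soc. 3 (1990) 1--7.

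\bibitem{Graham} R.L. Graham, Euclidean Ramsey theorems on the $n$-sphere, J. Graph Theory 7 (1983) 105--114.

\bibitem{Jung} H. Jung, \"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst, J. Reine Angew. Math. 123 (1901) 241--257.

\bibitem{KK} J. Kahn, G. Kalai, A counterexample to Borsuk's conjecture, Bull. Amer. Math. Soc. 29 (1993) 60--62.

\bibitem{Kriz} I. K\v r\'i\v z, Permutation groups in Euclidean Ramsey theory, Proc. Amer. Math. Soc. 112 (1991) 899--907.

\bibitem{Mao1} Y. Mao, Counterexamples to the Corsten--Frankl conjecture on diameter-Ramsey simplices, arXiv:2604.19126, 2026.

\bibitem{Mao2} Y. Mao, Diameter-Ramsey triangles below the $135^\circ$ threshold, arXiv:2604.22090, 2026.

\bibitem{Marton} K. Marton, A simple proof of the blowing-up lemma, IEEE Trans. Inform. Theory 32 (1986) 445--446.

\bibitem{MR} J. Matou\v sek, V. R\"odl, On Ramsey sets in spheres, J. Combin. Theory Ser. A 70 (1995) 30--44.

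\bibitem{Pal} D. P\'alv\"olgyi, A nearcircumsphere-Ramsey theorem for solvable transitive configurations, arXiv:2608.10865, 2026.

\end{thebibliography}

\end{document}
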